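\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}

\title{On the Poisson boundary of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the bounded fixed points of the Berezin transform without assuming any symmetry. On a planar domain bounded by finitely many Jordan curves, and for every measure whose Bergman space has a reproducing kernel, we prove that the Poisson boundary of the Berezin transform is the topological boundary. In particular, on the disc, the bounded fixed points are exactly the bounded harmonic functions, whatever the weight. For the standard weights this is a theorem of Furstenberg, Engli\v{s} and Ahern--Flores--Rudin. We then show that this generality is specific to dimension one. On a smooth strictly pseudoconvex domain of $\C^n$ the identification holds for the Lebesgue measure, but for every $n\geq2$ it fails for some measure on the unit ball.
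\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction and setting}

\subsection{Fixed points of the Berezin transform}

The Berezin transform has its origins both in mathematical physics and in operator theory. It was introduced in \cite{berezin} to compare two quantizations of a classical observable, and it has since become a basic tool in the study of Toeplitz operators. If $\mu$ is a measure on a domain $\Omega\subset\C^n$ and $K$ is the reproducing kernel of the holomorphic functions in $L^2(\mu)$, it is the operator
\[
Bf(z)=\int_\Omega f(w)\,\frac{|K(w,z)|^2}{K(z,z)}\,d\mu(w).
\]
The equation $Bf=f$ is a mean value property. The problem of describing its solutions arose in the work of Axler and \v{C}u\v{c}kovi\'c \cite{AC} on commuting Toeplitz operators. We refer to \cite{ACS} for recent work and further references.

\medskip
The answer is classical on the disc and on the ball with their standard weights. There $B$ is a convolution on the automorphism group, and the bounded solutions are the Poisson integrals of bounded boundary functions. This follows from Furstenberg's Poisson formula \cite{furstenberg}, and was established by other means by Engli\v{s} \cite{englis} and by Ahern, Flores and Rudin \cite{AFR}. General measures were considered by Arazy and Engli\v{s} \cite{AE}. On a smoothly bounded strictly pseudoconvex domain, and for any measure for which $B$ is defined, they constructed fixed points with prescribed continuous boundary values. This leaves open the converse problem: \emph{does every bounded fixed point come from a function on the boundary?} As far as we know, all the existing descriptions of the bounded fixed points rely on a symmetry of the pair $(\Omega,\mu)$.

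\medskip
Since $B$ is a Markov operator, the problem is to determine a Poisson boundary. The associated chain converges to a point of $\partial\Omega$, and one has to decide whether its paths retain any invariant information besides this exit point. For a general measure, the usual tools are missing. There is no group, no estimate on $K$ and no a priori Harnack inequality. The measure may be singular, or purely atomic, and the steps of the chain may be arbitrarily short in some regions and arbitrarily long in others.

\medskip
In this article we solve the problem. In dimension one the answer is positive for all measures. In higher dimensions it is positive for the Lebesgue measure and negative in general, already on the ball. The main result is the planar one, and it comes from an integrality phenomenon. The possibility of dividing out the zeros of a holomorphic function of one variable yields a multiplicative symbol calculus for Hilbert--Schmidt operators, with estimates that do not depend on the measure. This calculus forces the conditional probability of an invariant event, given the exit point, to be $0$ or $1$.

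\medskip
The article is organized as follows. The rest of this section fixes the framework. The results are stated in Section \ref{sec.statement} and proved in Section \ref{sec.proof}.

\subsection{Analytic and probabilistic settings}

\subsubsection{Weighted Bergman spaces}

Let $\Omega\subset\C^n$ be a bounded domain, let $\mu$ be a positive Borel measure on $\Omega$ which is finite on compact sets, and let $H=A^2(\mu)$ be the space of holomorphic functions in $L^2(\mu)$. We call $\mu$ \emph{admissible} if the functions of $H$ have no common zero and if, for each compact set $L\subset\Omega$, there is a constant $C_L$ such that $\sup_L|g|\leq C_L\|g\|_{L^2(\mu)}$ for all $g\in H$. In other words, $H$ is a Hilbert space with a reproducing kernel $K(x,y)=K_y(x)$ which is positive on the diagonal. This is the setting of \cite{AE}.

We put $k_z=K_z/\|K_z\|$. The orthogonal projection of $L^2(\mu)$ onto $H$ is denoted by $P$, and $Q=I-P$. A bounded function is identified with the corresponding multiplication operator. A Hilbert--Schmidt operator $Y$ is identified with its kernel $Y(x,y)$, and $\|Y\|_2$ is its Hilbert--Schmidt norm. We write $\D$ for the unit disc, $\T$ for the unit circle, $dA$ for the area measure and $|E|$ for the area of a planar set.

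\subsubsection{The Berezin chain}

The \emph{Berezin chain} $(Z_j)_{j\geq0}$ is the Markov chain on $\Omega$ with transition kernel $p(z,dw)=|k_z(w)|^2d\mu(w)$. Its law is denoted by $\Prob_z$ or $\Prob_m$, according to whether it starts from a point $z$ or from a probability measure $m$. The measure
\[
dJ(x,y)=|K(x,y)|^2\,d\mu(x)\,d\mu(y)
\]
is symmetric, and its marginals are $d\tau(x)=K(x,x)\,d\mu(x)$. Hence $B$ is symmetric with respect to $\tau$. If $g$ is bounded and holomorphic, then $Bg(z)=\langle gk_z,k_z\rangle=g(z)$.

\begin{lemm}\label{lem.exit}
The expected number of visits of the chain to a compact subset of $\Omega$ is bounded uniformly in the starting point. Almost surely, $Z_j$ converges to a point $Z_\infty\in\partial\Omega$.
\end{lemm}

\begin{proof}
The chain is a bounded martingale in $\C^n$. So it converges, and $\E_z\sum_j\sigma(Z_j)\leq(\operatorname{diam}\Omega)^2$, where $\sigma(z)=\int|w-z|^2p(z,dw)$. The function $\sigma$ is continuous. It is positive because $w\mapsto(w_1-z_1)k_z(w)$ is a nonzero element of $H$. Both assertions follow.
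\end{proof}

\subsubsection{Poisson boundary and potentials}\label{sec.poisson}

An event is \emph{invariant} if it is preserved by the time shift. The formulas $f(z)=\E_z\Phi$ and $\Phi=\lim f(Z_j)$ identify the bounded Borel solutions of $Bf=f$ with the bounded invariant random variables, modulo the sets that are null for every $\Prob_z$, see \cite{revuz}. We say that \emph{the Poisson boundary is given by the exit point} if, for every invariant event $A$, there is a Borel set $E\subset\partial\Omega$ such that
\begin{equation}\label{eq.boundary}
\Prob_z\big(A\,\triangle\,\{Z_\infty\in E\}\big)=0\qquad\text{for all }z\in\Omega.
\end{equation}
Equivalently, every bounded fixed point has the form $z\mapsto\E_z\varphi(Z_\infty)$ with $\varphi$ bounded and Borel. The left side of \eqref{eq.boundary} is itself a fixed point, and a fixed point which vanishes $\mu$-almost everywhere vanishes identically. It is therefore enough to check \eqref{eq.boundary} under $\Prob_m$, for one probability measure $m$ equivalent to $\mu$.

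Put $\Delta=I-B$. A \emph{potential} is a bounded function $v\geq0$ such that $\Delta v\geq0$ and $B^jv\to0$ pointwise. In that case $v=\sum_jB^j\Delta v$. By the symmetry of $B$ and Tonelli's theorem, any two potentials satisfy
\begin{equation}\label{eq.green}
\int v\,\Delta v'\,d\tau=\int v'\,\Delta v\,d\tau .
\end{equation}

\section{Statement of the results}\label{sec.statement}

\subsection{Planar domains}

We first recall what is known in the homogeneous case.

\begin{theo}[\cite{furstenberg}, see also \cite{englis,AFR}]\label{theo.classical}
Let $d\mu=(1-|z|^2)^\alpha dA$ on $\D$, with $\alpha>-1$. A bounded function is fixed by $B$ if and only if it is harmonic.
\end{theo}

Our main result requires nothing of the measure beyond the existence of $B$.

\begin{theo}\label{theo.planar}
Let $\Omega\subset\C$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves, and let $\mu$ be any admissible measure on $\Omega$. Then the Poisson boundary is given by the exit point. Moreover, if $\omega$ is the harmonic measure of $\Omega$, the formula $f(z)=\E_z\varphi(Z_\infty)$ defines an isometry from $L^\infty(\partial\Omega,\omega)$ onto the space of bounded fixed points of $B$.
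\end{theo}

On the disc, the relations $\E_zZ_\infty^k=z^k$ show that the law of $Z_\infty$ under $\Prob_z$ is the harmonic measure at $z$. A conformal map, together with the image measure, carries one Berezin chain to the other. We thus obtain the following extension of Theorem \ref{theo.classical}.

\begin{coro}\label{coro.harmonic}
For every admissible measure on the disc, or on a bounded simply connected planar domain, the bounded fixed points of $B$ are exactly the bounded harmonic functions.
\end{coro}

\begin{rema}
For a bounded operator $T$ on $H$, put $\widetilde T(z)=\langle Tk_z,k_z\rangle$. Since $\widetilde{PfP}=Bf$, Corollary \ref{coro.harmonic} says that $T=P\widetilde TP$ if and only if $T$ is a Toeplitz operator with a bounded harmonic symbol. For radial weights, these operators were recently characterized as the fixed points of a completely positive map by Panja \cite{panja}.
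\end{rema}

\begin{rema}
On a multiply connected domain, holomorphic functions no longer determine the law of $Z_\infty$. Theorem \ref{theo.planar} does not assert that the fixed points are harmonic in that case.
\end{rema}

\subsection{Strictly pseudoconvex domains}

In several variables, the conclusion holds for the usual Bergman space.

\begin{theo}\label{theo.lebesgue}
Let $\Omega\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^\infty$ boundary, and let $\mu$ be the Lebesgue measure. Then the Poisson boundary is given by the exit point.
\end{theo}

This result is much easier than Theorem \ref{theo.planar}, because precise kernel estimates are available. Some hypothesis on the measure is now necessary.

\begin{theo}\label{theo.counter}
For every $n\geq2$, there is an admissible measure on the unit ball of $\C^n$ for which $B$ has a bounded fixed point that is not of the form $z\mapsto\E_z\varphi(Z_\infty)$.
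\end{theo}

\begin{rema}
On the unit ball, the Poisson boundary is therefore given by the exit point for all admissible measures if and only if $n=1$. The measure in Theorem \ref{theo.counter} has a singular part, carried by two complex curves. The chain can escape along either curve, and its exit point does not always tell which one it followed.
\end{rema}

\section{Proof of the results}\label{sec.proof}

Theorem \ref{theo.planar} is proved in Section \ref{sec.planar}, and Theorems \ref{theo.lebesgue} and \ref{theo.counter} in Section \ref{sec.several}. The letter $C$ denotes constants that may change from line to line.

\subsection{Poisson boundary in planar domains}\label{sec.planar}

After a conformal map, which extends to a homeomorphism of the closures, we may assume that the boundary curves are analytic. By \cite{ahlfors}, there is a proper holomorphic map $b:\Omega\to\D$, of some finite degree $d$. It extends holomorphically across $\partial\Omega$, with $b'\neq0$ there, and $b:\partial\Omega\to\T$ is a covering with $d$ sheets. For the disc, one can take $b(z)=z$ and $d=1$.

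The proof has four parts. Section \ref{sec.symbol} sets up the symbol calculus. Section \ref{sec.condition} expresses conditional probabilities given $b(Z_\infty)$ as boundary values of harmonic functions. Section \ref{sec.commute} shows that a fixed point almost commutes with the relevant operators near the boundary. Section \ref{sec.integer} deduces that the conditional probabilities are integer multiples of $1/d$, and concludes.

\subsubsection{A symbol for Hilbert--Schmidt operators}\label{sec.symbol}

Let $\mathcal Y$ be the space of Hilbert--Schmidt operators on $L^2(\mu)$ such that $Y=PYQ$.

\begin{prop}\label{prop.symbol}
There is a linear map $Y\mapsto\widehat Y$ from $\mathcal Y$ to $L^1(\Omega,dA)$ with the following properties.
\begin{enumerate}[(i)]
\item For $Y,Y'\in\mathcal Y$ and $t>0$,
\[
\big|\{|\widehat Y\,\widehat{Y'}|>t\}\big|\leq\frac Ct\iint|Y(x,y)\,Y'(y,x)|\,d\mu(x)\,d\mu(y).
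\]
\item For every Borel set $E\subset\Omega$, we have $\int_E|\widehat Y|\,dA\leq C\|Y\|_2|E|^{1/2}$.
\item If $g,h$ are bounded and holomorphic, then $\widehat{gYh}=gh\widehat Y$.
\item If $\psi$ is smooth near $\overline\Omega$, then $\|Q\psi P\|_2\leq C\sup_\Omega|\db\psi|$ and
\[
\tr(YQ\psi P)=\frac1\pi\int_\Omega\widehat Y\,\db\psi\,dA .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in L^1(\mu)$, put $\mathcal C[v](z)=\int v(x)(x-z)^{-1}d\mu(x)$. The integral converges absolutely for almost every $z$, and $\mathcal C[v]\in L^1(\Omega,dA)$. An element of $\mathcal Y$ of finite rank has a kernel $\sum_ig_i(x)a_i(y)$ with $g_i\in H$ and $\bar a_i\in H^\perp$. The function $\sum_i g_ia_i$ depends only on $Y$, since its integral against a bounded function $\psi$ is $\tr(Y\psi)$. We define
\[
\widehat Y=\sum_i\mathcal C[g_ia_i].
\]
If $g,h\in H$ and $z\in\Omega$, the function $x\mapsto(h(z)g(x)-g(z)h(x))/(x-z)$ belongs to $H$. For $\bar a\in H^\perp$ we therefore have, almost everywhere,
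\begin{equation}\label{eq.division}
h\,\mathcal C[ga]=g\,\mathcal C[ha].
\end{equation}
This identity is familiar in the theory of subnormal operators, see for example \cite{ARS}. It gives (iii) in finite rank. Applied twice, it gives $\mathcal C[ga]\,\mathcal C[ha']=\mathcal C[ga']\,\mathcal C[ha]$ whenever $\bar a,\bar a'\in H^\perp$. Hence, for $Y,Y'$ of finite rank,
\begin{equation}\label{eq.product}
\widehat Y(z)\,\widehat{Y'}(z)=\iint\frac{d\gamma(x,y)}{(x-z)(y-z)},\qquad d\gamma=Y(x,y)\,Y'(y,x)\,d\mu(x)\,d\mu(y).
\end{equation}

Consider first the right side of \eqref{eq.product} for a complex measure $\gamma$ with finite support. If $z$ is not on the segment $[x,y]$, then
\[
\frac1{(x-z)(y-z)}=\int_0^1\frac{d\theta}{(x+\theta(y-x)-z)^2}.
\]
Outside finitely many segments, the right side of \eqref{eq.product} is thus a constant multiple of the Beurling transform of a measure of total variation at most $\|\gamma\|$. By the weak type $(1,1)$ inequality \cite{stein}, its modulus exceeds $t$ on a set of area at most $C\|\gamma\|/t$.

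Our measure $\gamma$ is a finite sum of product measures. Push each factor forward by the same Borel map $\Omega\to\Omega$, which has finite range and moves points by at most $\epsilon$. This does not increase $\|\gamma\|$. As $\epsilon\to0$, the Cauchy transforms of the factors converge in $L^1(\Omega,dA)$, so their products converge in measure. This proves (i) in finite rank.

Taking $Y'=Y$ gives $|\{|\widehat Y|>t\}|\leq C\|Y\|_2^2/t^2$, and (ii) follows by integrating in $t$. In particular the map extends continuously to $\mathcal Y$, and (i)--(iii) pass to the limit.

For (iv), put $\psi_1(x)=\pi^{-1}\int_\Omega\db\psi(z)(x-z)^{-1}dA(z)$. The function $\psi-\psi_1$ is bounded and holomorphic on $\Omega$, so $Q\psi P=Q\psi_1P$. If $Y$ has finite rank, then $\tr(YQ\psi P)=\tr(Y\psi_1)$, and the formula is Fubini's theorem. By (ii) and duality, $Q\psi P$ is Hilbert--Schmidt with the stated bound. The formula then extends to $\mathcal Y$ by continuity.
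\end{proof}

For $g$ holomorphic near $\overline\Omega$, we have $QgP=0$, and we put
\[
X_g=[P,g]=PgQ,\qquad X_g(x,y)=K(x,y)\,(g(y)-g(x)).
\]
Since $X_g^*=Q\bar gP$, property (iv) shows that $X_g\in\mathcal Y$ and $\|X_g\|_2\leq C\sup_\Omega|g'|$. This is an inequality of Berger--Shaw type \cite{BS}.

Let $f$ be a bounded Borel function. Apply (iv) to $Y=PfX_g$, first with $\psi=\bar g$ and then with $\psi\in C_c^\infty(\Omega)$. We obtain
\begin{align}
\frac1\pi\int\widehat{PfX_g}\;\overline{g'}\,dA&=\iint f(x)\,|g(x)-g(y)|^2\,dJ,\label{eq.mass}\\
\frac1\pi\int\widehat{PfX_g}\;\db\psi\,dA&=\iint(f(x)-f(y))\,(g(y)-g(x))\,\psi(y)\,dJ.\label{eq.dbar}
\end{align}
Indeed, the first trace is $\tr(fX_gX_g^*)$. The second is $\tr(fX_g\cdot\psi P)$, where $\psi P$ is Hilbert--Schmidt because $\tau$ is locally finite. The term containing $f(y)$ in \eqref{eq.dbar} integrates to zero because $Bg=g$.

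\begin{lemm}\label{lem.constant}
There is a constant $c>0$ such that $\widehat{X_g}=c\,g'$ for every $g$ holomorphic near $\overline\Omega$.
\end{lemm}

\begin{proof}
Let $a$ be the symbol of $X_g$ for $g(z)=z$. By \eqref{eq.dbar} with $f=1$, the function $a$ is holomorphic. We have $X_{gh}=gX_h+X_gh$, so by (iii) the map $g\mapsto\widehat{X_g}$ obeys the Leibniz rule. Thus $\widehat{X_g}=ag'$ for rational $g$, and for all $g$ by Runge's theorem. By \eqref{eq.mass} with $f=1$, the integral $\int a|h|^2dA$ is positive for every nonzero polynomial $h$. By polarization, all the moments $\int z^j\bar z^k\operatorname{Im}a\,dA$ vanish. Hence $a$ is real, and so it is a positive constant.
\end{proof}

\subsubsection{Conditioning on the exit point}\label{sec.condition}

For $\lambda\in\D$, we introduce the following functions on $\Omega$:
\[
b_\lambda=\frac{b-\lambda}{1-\bar\lambda b},\qquad s_\lambda=\frac{(1-|\lambda|^2)^{1/2}}{1-\bar\lambda b},\qquad u=1-|b|^2,\qquad u_\lambda=1-|b_\lambda|^2 .
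\]
We abbreviate $X=X_b$ and $X_\lambda=X_{b_\lambda}$. Elementary computations give
\begin{equation}\label{eq.mobius}
u_\lambda=|s_\lambda|^2u,\qquad b_\lambda'=s_\lambda^2\,b',\qquad X_\lambda=s_\lambda Xs_\lambda .
\end{equation}
Since $\Delta u_\lambda(x)=\int|b_\lambda(y)-b_\lambda(x)|^2p(x,dy)>0$, Lemma \ref{lem.exit} shows that $u_\lambda$ is a potential. Define
\[
dm_\lambda=\frac1{cd}\,\Delta u_\lambda\,d\tau,\qquad m=m_0,\qquad \Pi f(\lambda)=\int f\,dm_\lambda .
\]
By \eqref{eq.mass}, for every bounded $f$,
\begin{equation}\label{eq.Pi}
d\cdot\Pi f(\lambda)=\frac1{\pi c}\int\widehat{PfX_\lambda}\;\overline{b_\lambda'}\,dA .
\end{equation}
If $f=g$ is bounded and holomorphic, the symbol in \eqref{eq.Pi} is $cgb_\lambda'$. We change variables by $b_\lambda$ and use the mean value property of the holomorphic function $w\mapsto\sum_{b_\lambda(z)=w}g(z)$. Counting multiplicities, this gives
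\begin{equation}\label{eq.fiber}
\Pi g(\lambda)=\frac1d\sum_{b(z)=\lambda}g(z).
\end{equation}
In particular $m_\lambda$ is a probability measure equivalent to $\mu$, and $\|X_\lambda\|_2^2=cd$.

\begin{lemm}\label{lem.condition}
Under $\Prob_m$, the variable $W=b(Z_\infty)$ is uniform on $\T$, and given $W$, the point $Z_\infty$ is uniform on $b^{-1}(W)$. If $\Phi$ is a bounded invariant variable and $f(z)=\E_z\Phi$, then $\Pi f$ is harmonic on $\D$, and its radial boundary function $\Lambda\Phi$ satisfies $\E_m[\Phi\mid W]=(\Lambda\Phi)(W)$.
\end{lemm}

\begin{proof}
Let $v\geq0$ be a bounded fixed point. The functions $v_k=\min(v,ku)$ are potentials which increase to $v$. By \eqref{eq.green},
\[
\Pi v_k(\lambda)=\frac1{cd}\int u_\lambda(z)\,\Delta v_k(z)\,d\tau(z).
\]
For fixed $z$, the quantity $|b_\lambda(z)|$ is the modulus of a holomorphic function of $\lambda$, so $\lambda\mapsto u_\lambda(z)$ is positive and superharmonic. Hence $\Pi v_k$ is superharmonic, and so is the increasing limit $\Pi v$. For real $f$, we apply this to $v=\|f\|_\infty\pm f$. Since $\Pi1=1$, we find that $\Pi f$ is harmonic.

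We have $\E_zW^k=b(z)^k$, so under $\Prob_z$ the law of $W$ is the harmonic measure of $\D$ at $b(z)$. If $\Phi=\varphi(W)$, then $f=h\circ b$, where $h$ is the Poisson integral of $\varphi$. Now $\Pi(h\circ b)=h$: this follows from \eqref{eq.fiber} for harmonic polynomials, and in general by bounded pointwise approximation. Thus $\Lambda(\varphi(W))=\varphi$, and taking $\lambda=0$ shows that $W$ is uniform under $\Prob_m$.

The map $\Lambda$ is linear and positive. If $0\leq\Phi\leq1$ and $E\subset\T$ is a Borel set, then $0\leq\Lambda(\Phi1_E(W))\leq1_E$, and likewise for the complement of $E$. Hence $\Lambda(\Phi1_E(W))=1_E\Lambda\Phi$. By the mean value property, the average of this function over $\T$ is $\E_m[\Phi1_E(W)]$. This proves the formula for the conditional expectation.

Finally, \eqref{eq.fiber} now gives $\E_m[Z_\infty^k\mid W]=d^{-1}\sum_{b(z)=W}z^k$ for $0\leq k<d$. The fiber consists of $d$ distinct points, so these moments determine the conditional law.
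\end{proof}

\subsubsection{Asymptotic commutation}\label{sec.commute}

From now on we fix an invariant event $A$, and we put $f(z)=\Prob_z(A)$. Since $f(Z_j)\to1_A$, the function $f(1-f)$ is a potential, with
\[
\Delta\big(f(1-f)\big)(y)=\int(f(x)-f(y))^2\,p(y,dx).
\]
By \eqref{eq.green},
\begin{equation}\label{eq.energy}
cd\int f(1-f)\,dm_\lambda=\iint(f(x)-f(y))^2\,u_\lambda(y)\,dJ .
\end{equation}
The case $\lambda=0$ shows that the measure $d\xi=(f(x)-f(y))^2u(y)\,dJ$ is finite. We set
\[
\varepsilon(\lambda)=\iint\big(|s_\lambda(x)|^2+|s_\lambda(y)|^2\big)\,d\xi+cd\int|s_\lambda|^2\,dm .
\]
Both sides of \eqref{eq.energy} are at most $\varepsilon(\lambda)$. The mean of $|s_\lambda(x)|^2$ over the circle $|\lambda|=\rho$ is $(1-\rho^2)/(1-\rho^2|b(x)|^2)$. This is at most $1$, and it tends to $0$ as $\rho\to1$. By dominated convergence, the mean of $\varepsilon$ over that circle tends to $0$. So there are radii $\rho_\ell\to1$ such that
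\begin{equation}\label{eq.radii}
\varepsilon(\rho_\ell\zeta)\longrightarrow0\qquad\text{for almost every }\zeta\in\T .
\end{equation}

The weight $u_\lambda$ in \eqref{eq.energy} gives no direct control on long jumps between two points that are very close to the boundary. The next lemma provides this control.

\begin{lemm}\label{lem.commute}
For every $\lambda\in\D$, we have $\|[f,X_\lambda]\|_2\leq3\,\varepsilon(\lambda)^{1/2}+\varepsilon(\lambda)$.
\end{lemm}

\begin{proof}
Write $s=s_\lambda$ and $\varepsilon=\varepsilon(\lambda)$. We first claim that, in operator norm,
\begin{equation}\label{eq.contraction}
\|sPu^{1/2}\|\leq1,\qquad\|u^{1/2}Qs\|\leq1 .
\end{equation}
Since $PbP=bP$ and $QbQ=Qb$, we have
\[
PuP\leq P-PbP\bar bP=P-bP\bar b,\qquad QuQ\leq Q-Q\bar bQbQ=Q-\bar bQb .
\]
For any bounded operator $T$,
\[
(1-|\lambda|^2)(T-bT\bar b)=(1-\bar\lambda b)\,T\,(1-\lambda\bar b)-(b-\lambda)\,T\,(\bar b-\bar\lambda).
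\]
Therefore $sPuP\bar s\leq P-b_\lambda P\bar b_\lambda\leq I$. In the same way $\bar sQuQs\leq Q-\bar b_\lambda Qb_\lambda\leq I$. This proves \eqref{eq.contraction}.

Next, $P\bar bQ=0$ and $X^*=Q\bar bP$, so that $PuQ=-P\bar bX=X^*X-\bar bX$. Writing $X=uX+b\bar bX$, we get
\[
X_\lambda=suXs+b\,sX^*Xs-b\,sPuQs .
\]
We estimate the commutator of $f$ with each of the three terms. Since $0\leq f\leq1$, we have $\|[f,T]\|_2\leq\|T\|_2$ for every Hilbert--Schmidt operator $T$. Moreover $|s|u\leq u_\lambda^{1/2}\leq1$, and
\[
\|Xs\|_2^2=\|sX^*\|_2^2=cd\int|s|^2\,dm\leq\varepsilon .
\]
The first two terms thus contribute at most $\varepsilon^{1/2}+\varepsilon$. For the third one,
\[
[f,sPuQs]=\big(s[f,P]u^{1/2}\big)\big(u^{1/2}Qs\big)-\big(sPu^{1/2}\big)\big(u^{1/2}[f,P]s\big).
\]
Each of the two factors containing $f$ has squared Hilbert--Schmidt norm $\iint|s(x)|^2d\xi\leq\varepsilon$. By \eqref{eq.contraction}, this term contributes at most $2\varepsilon^{1/2}$.
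\end{proof}

\subsubsection{Integrality and identification of the boundary}\label{sec.integer}

The following proposition is the heart of the proof. It may be compared with the relation between traces of commutators and Fredholm indices due to Helton and Howe \cite{HH}, although no index theory is used here.

\begin{prop}\label{prop.integer}
Suppose that $|\lambda_\ell|\to1$, that $\varepsilon(\lambda_\ell)\to0$ and that $\Pi f(\lambda_\ell)\to L$. Then $dL$ is an integer.
\end{prop}

\begin{proof}
We drop the index $\ell$, and we put $\kappa=1-|\lambda|^2$. Let
\[
Y=PfX_\lambda,\qquad Y'=P(1-f)X_\lambda,\qquad a=\widehat Y .
\]
Both operators have Hilbert--Schmidt norm at most $(cd)^{1/2}$, and $\widehat{Y'}=cb_\lambda'-a$.

\smallskip
\emph{Step 1: the two symbols have almost disjoint supports.} Since $PX_\lambda=X_\lambda$,
\[
Y=fX_\lambda-Q[f,X_\lambda],\qquad Y'=X_\lambda(1-f)-P[f,X_\lambda].
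\]
The product of the kernel of $fX_\lambda$ at $(x,y)$ and the kernel of $X_\lambda(1-f)$ at $(y,x)$ has modulus $f(x)(1-f(x))|X_\lambda(x,y)|^2$. By the Cauchy--Schwarz inequality,
\[
\iint|Y(x,y)Y'(y,x)|\,d\mu\,d\mu\leq cd\int f(1-f)\,dm_\lambda+2(cd)^{1/2}\|[f,X_\lambda]\|_2=:\theta .
\]
By \eqref{eq.energy} and Lemma \ref{lem.commute}, $\theta\to0$. Proposition \ref{prop.symbol}(i) gives
\begin{equation}\label{eq.disjoint}
\big|\{|a\,(cb_\lambda'-a)|>t\}\big|\leq C\theta/t\qquad(t>0).
\end{equation}

\smallskip
\emph{Step 2: a uniform tail estimate.} We claim that, for $0\leq r<1$ and $|\lambda|\geq1/2$,
\begin{equation}\label{eq.tail}
\int_{\{|b_\lambda|\geq r\}}|a|\,|b_\lambda'|\,dA\leq C(1-r)^{1/2}.
\end{equation}
For $t_1,t_2>0$, the set $\{w\in\D:|1-\bar\lambda w|<t_1,\ 1-|w|^2<t_2\}$ has area at most $Ct_1t_2$. The same holds for its preimage under $b$. Indeed, if $\min(t_1,t_2)$ is small, the preimage lies near $\partial\Omega$, where $|b'|$ is bounded below, and otherwise the bound is trivial.

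Let $E_t=\{|b_\lambda|\geq r,\ |s_\lambda|^2>t\}$. On this set $|1-\bar\lambda b|<(\kappa/t)^{1/2}$, and $u<(1-r^2)/t$ by \eqref{eq.mobius}. Hence $|E_t|\leq C(1-r)\kappa^{1/2}t^{-3/2}$. We also have $|b_\lambda'|\leq C|s_\lambda|^2$ and $|s_\lambda|^2\leq4/\kappa$. By Proposition \ref{prop.symbol}(ii), the left side of \eqref{eq.tail} is at most
\[
C\int_0^{4/\kappa}|E_t|^{1/2}\,dt\leq C(1-r)^{1/2}\kappa^{1/4}\int_0^{4/\kappa}t^{-3/4}\,dt\leq C(1-r)^{1/2}.
\]

\smallskip
\emph{Step 3: rescaling.} Fix $0<r<1$. In this step the constants may depend on $r$. We have $|s_\lambda|^2=|1+\bar\lambda b_\lambda|^2/\kappa$. On $\{|b_\lambda|<r\}$ it follows that $u\leq\kappa/(1-r)^2$. For large $\ell$ this set therefore lies near $\partial\Omega$, and on it
\begin{equation}\label{eq.derivative}
(C\kappa)^{-1}\leq|b_\lambda'|\leq C\kappa^{-1}.
\end{equation}
Since $b_\lambda$ is proper, the set has $d$ components $U_1,\dots,U_d$, each of which is mapped biholomorphically onto $r\D$. Define $\alpha_i$ on $r\D$ by
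\[
a=c\,b_\lambda'\cdot(\alpha_i\circ b_\lambda)\quad\text{on }U_i .
\]
By \eqref{eq.tail} with $r=0$, the functions $\alpha_i$ are bounded in $L^1(r\D)$. By \eqref{eq.disjoint} and \eqref{eq.derivative}, we have $|\{|\alpha_i(1-\alpha_i)|>t\}|\leq C\theta/t$. So $\alpha_i(1-\alpha_i)\to0$ in measure.

For $\chi\in C_c^\infty(r\D)$, let $\psi$ be equal to $\chi\circ b_\lambda$ on $U_i$ and to $0$ elsewhere. Then $|\psi|^2\leq\|\chi\|_\infty^2u_\lambda/(1-r^2)$. By \eqref{eq.dbar}, the Cauchy--Schwarz inequality and \eqref{eq.energy},
\[
c\,\Big|\int\alpha_i\,\db\chi\,dA\Big|=\Big|\int a\,\db\psi\,dA\Big|\leq C\,\varepsilon(\lambda)^{1/2}\,\|\chi\|_\infty .
\]
Thus $\db\alpha_i$ is a measure on $r\D$ whose total variation tends to $0$. Its convolution with $1/(\pi z)$ tends to $0$ in $L^1(r\D)$. Subtracting this convolution from $\alpha_i$ leaves a holomorphic function, bounded in $L^1(r\D)$. By Montel's theorem, along a subsequence, each $\alpha_i$ converges in $L^1_{\mathrm{loc}}(r\D)$ to a holomorphic function $\alpha$. The limit satisfies $\alpha(1-\alpha)=0$, so it is identically $0$ or identically $1$.

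\smallskip
\emph{Step 4: conclusion.} By \eqref{eq.Pi}, and by \eqref{eq.tail} with $r^2$ in place of $r$,
\[
\Big|\,d\cdot\Pi f(\lambda)-\sum_{i=1}^d\frac1\pi\int_{r^2\D}\alpha_i\,dA\,\Big|\leq C(1-r^2)^{1/2},
\]
where $C$ does not depend on $r$. Along the subsequence, each term of the sum tends to $0$ or to $r^4$. The distance from $dL$ to the integers is therefore at most $C(1-r^2)^{1/2}+d(1-r^4)$. It remains to let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.planar}]
By Fatou's theorem, Lemma \ref{lem.condition}, \eqref{eq.radii} and Proposition \ref{prop.integer}, every invariant event $A$ satisfies
\[
d\cdot\Prob_m(A\mid W)\in\mathbb Z\qquad\text{almost surely.}
\]
Split $\partial\Omega$ into Borel sets $I_1,\dots,I_d$, each mapped bijectively onto $\T$ by $b$, and put $A_i=A\cap\{Z_\infty\in I_i\}$. By Lemma \ref{lem.condition}, $\Prob_m(Z_\infty\in I_i\mid W)=1/d$. Hence $\Prob_m(A_i\mid W)=d^{-1}1_{E_i}(W)$ for some Borel set $E_i\subset\T$. It follows that $A_i=\{Z_\infty\in I_i\cap b^{-1}(E_i)\}$ up to a $\Prob_m$-null set. By Section \ref{sec.poisson}, this proves \eqref{eq.boundary}.

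By Lemma \ref{lem.condition}, the law of $Z_\infty$ under $\Prob_m$ is $|b'(z)|\,|dz|/(2\pi d)$, which is equivalent to $\omega$. If $\omega(E)=0$, the fixed point $z\mapsto\Prob_z(Z_\infty\in E)$ vanishes $\mu$-almost everywhere, hence everywhere. The map $\varphi\mapsto f$ is thus well defined on $L^\infty(\omega)$, contractive and onto. It is isometric because $f(Z_j)\to\varphi(Z_\infty)$ almost surely under $\Prob_m$.
\end{proof}

\subsection{Poisson boundary in strictly pseudoconvex domains}\label{sec.several}

\subsubsection{The case of the Lebesgue measure}

We prove Theorem \ref{theo.lebesgue} by comparing two paths that have the same exit point. Let $\delta$ be the distance to $\partial\Omega$, let $\rho$ be a defining function, and put, on $\overline\Omega\times\overline\Omega$,
\[
D(z,w)=\delta(z)+\delta(w)+|z-w|^2+\Big|\sum_i\frac{\partial\rho}{\partial w_i}(w)\,(z_i-w_i)\Big| .
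\]
Up to multiplicative constants, $D$ is symmetric and satisfies the triangle inequality. We use three classical facts.
\begin{enumerate}[(a)]
\item We have $|K|\leq CD^{-n-1}$ everywhere, and $|K|\geq C^{-1}D^{-n-1}$ where $D$ is small enough. In particular $K(z,z)\asymp\delta(z)^{-n-1}$. This follows from the expansion of the Bergman kernel \cite{fefferman,BdMS}.
\item The set $\{w\in\Omega:D(z,w)\leq t,\ \delta(w)<r\}$ has volume at most $Ct^nr$. There is a constant $C_0$ such that this volume is at least $C^{-1}t^nr$ when $t$ is small and $t\geq C_0\max(\delta(z),r)$.
\item For $\zeta\in\partial\Omega$ there is a function $\Phi_\zeta$, holomorphic near $\overline\Omega$, with $\operatorname{Re}\Phi_\zeta>0$ on $\Omega$ and $|\Phi_\zeta|\asymp D(\cdot,\zeta)$ uniformly in $\zeta$. Indeed, by \cite{fornaess}, $\overline\Omega$ embeds holomorphically in a closed strictly convex domain, with its boundary going transversally to the boundary. One pulls back the affine support functions.
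\end{enumerate}

By (a), (b) and a dyadic decomposition, there is $\delta_0>0$ such that
\begin{equation}\label{eq.step}
p(z,\{\delta<r\})\leq\frac{Cr}{\delta(z)}\quad\text{for all }z,r,\qquad p(z,\{\delta<r\})\geq\frac{r}{C\delta(z)}\quad\text{if }r\leq\delta(z)\leq\delta_0 .
\end{equation}
Let $m$ be the normalized Lebesgue measure, and let $T=T_r$ be the first time at which $\delta(Z_j)<r$. For $r\leq1\leq R$,
\[
\Prob_m\big(\delta(Z_T)<r/R\big)=m(\delta<r/R)+\E_m\sum_{j<T}p(Z_j,\{\delta<r/R\})\leq C/R .
\]
To see the last inequality, use \eqref{eq.step}. A term with $\delta(Z_j)\leq\delta_0$ is at most $(C/R)\,p(Z_j,\{\delta<r\})$, and $\E_m\sum_{j<T}p(Z_j,\{\delta<r\})\leq1$. Each of the other terms is at most $C/R$, and their expected number is bounded by Lemma \ref{lem.exit}.

Let now $\zeta$ be a boundary point nearest to $z$. The function $\operatorname{Re}\sqrt{\Phi_\zeta}$ is fixed by $B$ and comparable to $D(\cdot,\zeta)^{1/2}$. Hence $\E_zD(Z_\infty,\zeta)^{1/2}\leq C\delta(z)^{1/2}$, and $\Prob_z(D(z,Z_\infty)>R\delta(z))\leq CR^{-1/2}$. By the strong Markov property, the event
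\begin{equation}\label{eq.good}
r/R\leq\delta(Z_T)<r,\qquad D(Z_T,Z_\infty)\leq Rr
\end{equation}
has $\Prob_m$-probability at least $1-CR^{-1/2}$.

Let $Z$ and $Z'$ be two paths of law $\Prob_m$ which have the same exit point and are conditionally independent given this point. Let $x,x'$ be their first positions in $\{\delta<r\}$. Suppose that both paths satisfy \eqref{eq.good}, and that $r$ is small in terms of $R$. Then $D(x,x')\leq CRr$. By (a), the densities of $p(x,\cdot)$ and $p(x',\cdot)$ are both at least $c_Rr^{-n-1}$ on the set $\{w:D(x,w)\leq C_0r,\ \delta(w)<r\}$, for some $c_R>0$. By (b), this set has volume at least $r^{n+1}/C$.

If $A$ is invariant and $f(z)=\Prob_z(A)$, we deduce that $|f(x)-f(x')|\leq1-c_R/C$ with probability at least $1-CR^{-1/2}$. As $r\to0$, the difference $f(x)-f(x')$ converges almost surely to $1_A(Z)-1_A(Z')$. The probability that $1_A(Z)\neq1_A(Z')$ is therefore at most $CR^{-1/2}$ for every $R$, and so it is zero. But this probability equals $2\,\E_m[\varphi(1-\varphi)]$, where $\varphi=\Prob_m(A\mid Z_\infty)$. Thus $\varphi\in\{0,1\}$ almost surely, which proves Theorem \ref{theo.lebesgue}.\qed

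\subsubsection{Two proper discs with overlapping boundary laws}

We now prepare the proof of Theorem \ref{theo.counter}. Let $S=\D_1\sqcup\D_2$ be the disjoint union of two copies of $\D$. A holomorphic map from $S$ to $\C^2$ will be called \emph{nodal} on a set if, on this set, it is an immersion whose only multiple points are transverse double points. On a compact set this property is stable under $C^1$-small perturbations. By the usual transversality argument, a polynomial map can be made nodal on $\overline S$ by an arbitrarily small polynomial perturbation. The \emph{boundary law} of a bounded map on $\D$ is the image of the uniform measure on $\T$ under its radial limit.

\begin{prop}\label{prop.discs}
There is a proper nodal holomorphic map $F$ from $S$ to the unit ball of $\C^2$ such that the boundary laws $\nu^1,\nu^2$ of its restrictions to $\D_1,\D_2$ are not mutually singular.
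\end{prop}

\begin{proof}
We combine the usual construction of proper discs by small tangential deformations \cite{FG} with the approximation of analytic martingales by discs \cite{BuS,poletsky}. We add a smoothing term, which upgrades weak approximation to approximation in total variation. The norm $\|\cdot\|$ on measures is the total variation, so mutually singular probability measures are at distance $2$.

For $\ell\geq1$, put $r_\ell=1-2^{-\ell}$ and $\gamma_\ell=2^{-\ell-2}$. For $x\in\C^2$ and $w\in\overline\D^5$, put
\[
v_\ell(x)=\frac{(r_{\ell+1}^2-|x|^2)_+^{1/2}}{\max(|x|,1/4)}\,(-\bar x_2,\bar x_1),\qquad
G_\ell(x,w)=x+w_1v_\ell(x)+\frac{\gamma_{\ell+1}}8\,(w_2+w_3,\,w_4+w_5).
\]
Let $M_\ell(x,\cdot)$ be the law of $G_\ell(x,w)$ when $w$ is uniform on $\T^5$. The last term of $G_\ell$ then has a density on $\C^2$, so $x\mapsto M_\ell(x,\cdot)$ is continuous in total variation. Consequently, $M_\ell$ maps weakly convergent sequences of probability measures on the closed ball to sequences that converge in total variation.

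We construct polynomial maps $F_\ell$, nodal on $\overline S$, with boundary laws $\nu_\ell^1,\nu_\ell^2$, such that
\begin{gather}
|F_\ell|<r_\ell+\gamma_\ell\ \text{ on }\overline S,\qquad|F_\ell|>r_\ell-\gamma_\ell\ \text{ on }\partial S,\qquad|F_{\ell+1}|>|F_\ell|-\gamma_{\ell+1}\ \text{ on }\overline S,\label{eq.shell}\\
\|\nu^i_{\ell+1}M_{\ell+1}-\nu^i_\ell M_\ell M_{\ell+1}\|\leq2^{-\ell-2}\qquad(i=1,2).\label{eq.tv}
\end{gather}
For $F_1$, take the map $z\mapsto(z/2,0)$ on both discs, and perturb it so slightly that $\|\nu_1^1M_1-\nu_1^2M_1\|\leq1/2$. Given $F_\ell$, consider on each closed disc the continuous map
\[
F_{\ell,N}(z)=G_\ell\big(F_\ell(z),(z^N,z^{N^2},\dots,z^{N^5})\big).
\]
Since $v_\ell(x)$ is orthogonal to $x$, this map satisfies the inequalities required of $F_{\ell+1}$ in \eqref{eq.shell}, with a margin $\gamma_{\ell+1}/2$. As $N\to\infty$, it has three further properties.
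\begin{itemize}
\item It converges to $F_\ell$ locally uniformly in $S$.
\item Its boundary laws converge weakly to $\nu^i_\ell M_\ell$, because $(z,z^N,\dots,z^{N^5})$ becomes equidistributed in $\T^6$.
\item Its uniform distance to the polynomial maps tends to $0$. Indeed, if $L$ is a Laurent polynomial, then $z^NL$ is a polynomial for large $N$, and $\sup_{\overline\D}|z^N(L-v_\ell\circ F_\ell)|$ tends to $\sup_\T|L-v_\ell\circ F_\ell|$, which can be made arbitrarily small.
\end{itemize}
We can therefore choose $F_{\ell+1}$ satisfying \eqref{eq.shell} and \eqref{eq.tv}, and as close to $F_\ell$ as we wish on $\{|z|\leq r_{\ell+1}\}$. If these approximations are good enough, $F_\ell$ converges locally uniformly to a map $F$ which is nodal on every compact set, hence on $S$.

We have $|F|\leq1$, so $|F|<1$ by the maximum principle. By \eqref{eq.shell}, $|F|\geq|F_\ell|-\gamma_\ell$ for every $\ell$, so $F$ is proper. On each disc, $F_\ell\to F$ weakly in the Hardy space $H^2$, and the norms converge to $1=\|F\|_{H^2}$. The convergence is thus strong, and $\nu^i_\ell\to\nu^i$ weakly. On the support of $\nu_\ell^i$ the steps of $M_\ell$ tend uniformly to $0$, so $\nu^i_\ell M_\ell\to\nu^i$ weakly as well. Finally, \eqref{eq.tv} gives $\|\nu^1_\ell M_\ell-\nu^2_\ell M_\ell\|\leq1$ for all $\ell$. Hence $\|\nu^1-\nu^2\|\leq1$.
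\end{proof}

\subsubsection{A measure on the ball with a larger Poisson boundary}

We finally prove Theorem \ref{theo.counter}. Let $\Omega$ be the unit ball of $\C^n$, and regard the map $F$ of Proposition \ref{prop.discs} as a map into $\Omega$. Its image $V$ is a closed analytic curve. Its double points $p_1,p_2,\dots$ form a discrete subset $\Sigma$ of $\Omega$, possibly empty.

\paragraph{Construction of the measure.}
Choose a holomorphic function $q$ on $S$ whose zeros are simple and are exactly the points of $F^{-1}(\Sigma)$. Choose holomorphic functions $q_k$ on $S$, equal to $1$ on $F^{-1}(p_k)$ and to $0$ on the rest of $F^{-1}(\Sigma)$. By interpolation on discrete sets, there is also a countable family $\mathcal G$ of holomorphic functions on $\Omega$ without common zero, each of which vanishes at all but at most one point of $\Sigma$.

Let $w_1>0$ be a continuous function on $S$ which decays so fast that $q$, all the $q_k$ and all the $g\circ F$ with $g\in\mathcal G$ belong to $L^2(w_1dA)$. Let $\mu_1$ be the image of $w_1dA$ under $F$. Since $F$ is injective outside a countable set, we identify $L^2(\mu_1)$ with $L^2(w_1dA)$. Put
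\[
H_1=\{g\in A^2(w_1dA):g=0\text{ on }F^{-1}(\Sigma)\}=q\cdot A^2(|q|^2w_1dA),
\]
and let $(e_k)$ be an orthonormal basis of $H_1$.

The map $(e_k):S\to\ell^2$ is holomorphic and vanishes on $F^{-1}(\Sigma)$. Since the double points are transverse, it descends to a holomorphic map on $V$. By Bungart's theorem \cite{bungart}, a holomorphic map from a closed analytic subset of a Stein manifold to a Banach space extends holomorphically to the manifold. We obtain extensions $\tilde e_k$ to $\Omega$ such that $\sum_k|\tilde e_k|^2$ is locally bounded.

Let $\mu_0$ be a measure on $\Omega$ with a continuous positive density, so small that $\mathcal G\subset L^2(\mu_0)$ and $\sum_k\|\tilde e_k\|^2_{L^2(\mu_0)}<\infty$. Choose $N_k>0$ such that $\sum_k\|q_k\|^2_{L^2(\mu_1)}/N_k<\infty$, and define
\[
\mu=\mu_0+\mu_1+\sum_kN_k\,\delta_{p_k}.
\]
This measure is locally finite, and its three parts are mutually singular. It is admissible, since $\mu\geq\mu_0$ and $\mathcal G\subset H$.

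\paragraph{Comparison of the kernels.}
Let $R$ and $P_1$ be the orthogonal projections of $L^2(\mu)$ onto $L^2(\mu_1)$ and $H_1$. Since $\tilde e_k\in H$, we have $\|Qe_k\|\leq\|e_k-\tilde e_k\|_{L^2(\mu)}=\|\tilde e_k\|_{L^2(\mu_0)}$. Thus $QP_1$ is Hilbert--Schmidt.

If $g\in H$, the series $\sum_kg(p_k)q_k$ converges in $L^2(\mu_1)$, and $g\circ F-\sum_kg(p_k)q_k\in H_1$. Therefore
\[
(R-P_1)g=\sum_kN_k^{1/2}g(p_k)\cdot N_k^{-1/2}(R-P_1)q_k .
\]
The map $g\mapsto(N_k^{1/2}g(p_k))_k$ is a contraction into $\ell^2$, so $(R-P_1)P$ is Hilbert--Schmidt by the choice of $N_k$. It follows that $R(P-P_1)=(R-P_1)P-P_1Q$ is Hilbert--Schmidt. In terms of the reproducing kernel $K^1$ of $H_1$, this means that $\int\|K_x-K^1_x\|^2d\mu_1(x)<\infty$. For $x\in V\setminus\Sigma$, the normalized kernels satisfy $\|k_x-k_x^1\|\leq2\|K_x-K^1_x\|/\|K_x^1\|$. Hence
\begin{equation}\label{eq.hellinger}
\int h\,d\tau_1<\infty,\qquad\text{where }h(x)=\|k_x-k^1_x\|^2\text{ and }d\tau_1=K^1(x,x)\,d\mu_1 .
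\end{equation}

\paragraph{Comparison of the chains.}
Outside the zeros of $q$, the transition kernel $p^1(x,\cdot)=|k^1_x|^2\mu_1$ coincides on each disc $\D_i$ with the Berezin kernel of the admissible measure $|q|^2w_1dA$, and $\tau_1$ is the corresponding measure $\tau$. Start this chain on $\D_i$ from the measure $m$ of Section \ref{sec.condition}, with $b(z)=z$. Let $\Prob^i$ be the law of its image under $F$, and let $m^i$ be the law of $Z_0$ under $\Prob^i$.

The chain on the disc has a uniform exit point by Lemma \ref{lem.condition}, and $F$ is the Poisson integral of its radial limit. So $Z_\infty$ has law $\nu^i$ under $\Prob^i$. By the symmetry of the transition operator and \eqref{eq.hellinger},
\[
\E^i\sum_jh(Z_j)=\frac1c\int_{\D_i}h\,u\,d\tau_1<\infty .
\]
Moreover $p^1(x,\cdot)\ll p(x,\cdot)$ for $x\in F(\D_i)\setminus\Sigma$, because $K_x\circ F$ does not vanish identically on $\D_i$.

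We now use the criterion of Kabanov, Liptser and Shiryaev \cite[Chapter VII, \S6]{shiryaev}. For two Markov chains with the same initial law, it states that the law of the first is absolutely continuous with respect to that of the second if, along almost every path of the first, its transition measures are absolutely continuous with respect to those of the second and the squared Hellinger distances between them are summable. Here the squared Hellinger distance at $x$ is $\int(|k_x|-|k_x^1|)^2d\mu\leq h(x)$. We conclude that $\Prob^i\ll\Prob_{m^i}$ for $i=1,2$.

Consider the invariant event $A=\{Z_j\in F(\D_1)\text{ for all large }j\}$. We have $\Prob^1(A)=1$ and $\Prob^2(A)=0$. If \eqref{eq.boundary} held for $A$ and some Borel set $E$, absolute continuity would give $\nu^1(E)=1$ and $\nu^2(E)=0$, contradicting Proposition \ref{prop.discs}. The fixed point $z\mapsto\Prob_z(A)$ is therefore not of the form $z\mapsto\E_z\varphi(Z_\infty)$, and Theorem \ref{theo.counter} is proved.\qed

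\end{document}
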